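# The area under the Brownian storage graph is a Gaussian supremum: a short proof of its tail asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendarczyk, Dębicki and Mandjes found the tail asymptotics of the area under stationary reflected Brownian motion on three timescales. We reprove all three results. The two difficult ones, for intermediate and long timescales, follow together from one non-asymptotic inequality. Its proof writes the whole area as the supremum of a Gaussian family. It needs no sample-path large deviations, no decomposition into busy periods and no theory of heavy-tailed sums.

## 1. Known results and what is new

Let $B$ be a two-sided standard Brownian motion with $B(0)=0$, and let $c>0$. Put
$$
X(r)=B(r)-cr,\qquad Q(r)=\sup_{v\le r}\bigl(X(r)-X(v)\bigr),\qquad A_t=\int_0^tQ(r)\,dr .
$$
For $s,t,a>0$ define
$$
g(s,a)=\frac{2ca}{s}+\frac{c^2s}{3},\qquad \varphi(t,a)=\min_{0<s\le t}g(s,a).
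$$
The minimum is attained at $s_*=\min\{t,\sqrt{6a/c}\}$. Thus $\varphi(t,a)=\frac23\sqrt6\,c\sqrt{ca}$ if $t>\sqrt{6a/c}$, and $\varphi(t,a)=g(t,a)$ otherwise. This is the function $\varphi$ of [1].

The main result of [1] consists of its Theorems 1–3, which we state together. (Its Theorem 4 is a separate Laplace transform identity, not considered here.)

**Theorem A** (Arendarczyk, Dębicki and Mandjes). *Let $M>0$ and $u\to\infty$.*

1. *If $0<T(u)=o(\sqrt u)$, then*
$$\mathbb P(A_{T(u)}>u)=\exp\Bigl(-\frac{2cu}{T(u)}-\frac{c^2T(u)}3\Bigr)(1+o(1)).$$
2. *For every $T>0$,*
$$u^{-1/2}\log\mathbb P(A_{T\sqrt u}\ge Mu)\to-\varphi(T,M).$$
3. *If $\sqrt u=o(T(u))$ and $T(u)=o(u)$, then*
$$u^{-1/2}\log\mathbb P(A_{T(u)}>Mu)\to-\tfrac23\sqrt6\,c\sqrt{cM}.$$

**Previous proofs.** The difficulty lies in the upper bounds in parts 2 and 3.

- For part 2, [1] uses Schilder's theorem, a closedness argument in path space, a rearrangement of idle periods and a discretization of the initial workload.
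- For part 3, it cuts the path into surrogate busy periods and bounds the area of each by Borell's inequality. It then controls their number by a Chernoff bound and their sum by the big-jump theorem of Denisov, Dieker and Shneer [2].

Related results for reflected random walks and the M/M/1 queue, also based on sample-path large deviations, are due to Duffy and Meyn [3], Blanchet, Glynn and Meyn [4], and Bazhba, Blanchet, Rhee and Zwart [5]. The proof in [1] is the simplest proof of Theorem A that I know of, although I could not search the literature.

**What is new.** We replace both arguments by a direct proof of the following bounds.

**Theorem B.** *For all $t,a>0$,*
$$
\mathbb P(A_t>a)\ge\tfrac12\,e^{-\varphi(t,a)}. \tag{1}
$$
*If $\varepsilon:=\sqrt{2t/(ca)}<1$, then*
$$
\mathbb P(A_t\ge a)\le e^{-(1-\varepsilon)^2\varphi(t,a)}. \tag{2}
$$

Theorem B strengthens parts 2 and 3: it holds for finite $t$ and $a$, and it supplies an error term.

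The new contribution is the proof of (2). Dividing a Gaussian process by a boundary is a standard device; see Hüsler and Piterbarg [6], or Lemma 6 of [1], where it is applied to one busy period. Here we apply it to the whole area, and we bound the mean of the resulting supremum by varying the drain rate. For (1) and part 1 we follow the idea in [1] of dropping the reflection, with a shorter computation.

## 2. Tools

We use the classical fact that $\sup_{r\ge0}(B(r)-br)$ is exponentially distributed with rate $2b$, for $b>0$. So each $Q(r)$ is exponential with rate $2c$, and
$$
\mathbb EA_t=\frac t{2c}. \tag{3}
$$
The variable $Q(0)$ is independent of $(B(r))_{r\ge0}$. Splitting the supremum that defines $Q$ at time $0$ gives
$$
Q(r)=X(r)+\max\Bigl\{Q(0),\ \max_{0\le v\le r}(-X(v))\Bigr\},\qquad r\ge0. \tag{4}
$$
In particular, $Q$ is almost surely continuous on $[0,\infty)$.

We also use the following textbook inequality, due to Borell and to Tsirelson, Ibragimov and Sudakov [7, Theorem 2.1.1]. It is already among the tools of [1]. Its short standard proof is recalled in the appendix.

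**Borell–TIS inequality.** *Let $S$ be the supremum of a countable family of centered, jointly Gaussian variables with variances at most $\sigma^2$. If $\mathbb ES\le m<\infty$, then*
$$
\mathbb P(S>x)\le e^{-(x-m)^2/(2\sigma^2)}\qquad\text{for all }x\ge m.
$$

## 3. Proof of the upper bound (2)

Fix $t,a>0$.

### Step 1. The area is a supremum

Let $\mathcal L$ be the countable set of step functions $\ell$ obtained by dividing $[0,t]$ into finitely many equal intervals $I_j$ and assigning a positive rational value $\ell_j$ to each. For $\ell\in\mathcal L$ put
$$
W_\ell=\int_0^t\bigl[B(r)-B(r-\ell(r))\bigr]dr,\qquad L_\ell=\int_0^t\ell(r)\,dr.
$$
The $W_\ell$ are centered and jointly Gaussian. We claim that, almost surely,
$$
A_t=\sup_{\ell\in\mathcal L}\int_0^t\bigl[X(r)-X(r-\ell(r))\bigr]dr=\sup_{\ell\in\mathcal L}\,(W_\ell-cL_\ell). \tag{5}
$$

Each integrand is at most $Q(r)$, which gives one inequality. For the other, let $\delta>0$. For each $r\in[0,t]$ there is a rational $q>0$ with $X(r)-X(r-q)>Q(r)-\delta$. By continuity, the same $q$ works in a neighbourhood of $r$. By compactness, every interval of a sufficiently fine equal partition lies in one such neighbourhood. This yields an $\ell\in\mathcal L$ whose integral is at least $A_t-\delta t$, and (5) follows.

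Now define
$$
S=\sup_{\ell\in\mathcal L}\frac{W_\ell}{a+cL_\ell}.
$$
By (5), $\mathbb P(A_t>a)=\mathbb P(S>1)$.

### Step 2. The mean of $S$ is at most $\varepsilon$

Write $A_t^{(b)}$ for the area when the drain rate $c$ is replaced by $b>0$. Formulas (3) and (5) hold for every drain rate. So for $x>0$, Markov's inequality gives
$$
\mathbb P(S>x)=\mathbb P\Bigl(\sup_\ell\,(W_\ell-xcL_\ell)>xa\Bigr)
=\mathbb P\bigl(A_t^{(xc)}>xa\bigr)\le\frac{t}{2cax^2}=\frac{\varepsilon^2}{4x^2}.
$$
Therefore
$$
\mathbb ES\le\int_0^\infty\min\Bigl\{1,\frac{\varepsilon^2}{4x^2}\Bigr\}dx=\varepsilon .
$$

### Step 3. The variances are at most $1/(2\varphi(t,a))$

Fix $\ell\in\mathcal L$. Write $J_r=[r-\ell(r),r]$, let $|\cdot|$ denote Lebesgue measure, and put
$$
h(v)=\bigl|\{r\in[0,t]:v\in J_r\}\bigr|=\sum_j\bigl|I_j\cap[v,v+\ell_j]\bigr|,\qquad v\in\mathbb R.
$$
The increments of $B$ over $J_r$ and $J_{r'}$ have covariance $|J_r\cap J_{r'}|$. Hence, by Fubini's theorem,
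$$
L_\ell=\int_{\mathbb R}h,\qquad V:=\operatorname{Var}W_\ell=\int_0^t\!\!\int_0^t|J_r\cap J_{r'}|\,dr\,dr'=\int_{\mathbb R}h^2 .
$$

The function $h$ is nonnegative, continuous, piecewise linear and compactly supported. Let $s=h(v_0)\in(0,t]$ be its maximum. When $v$ increases to $v'$, the set $\{r:v\in J_r\}$ can lose only points of $[v,v')$. Hence $h'\ge-1$ wherever the derivative exists. Since $h(s-h)\ge0$, it follows that
$$
sL_\ell-V=\int_{\mathbb R}h(s-h)\ \ge\int_{v_0}^\infty h(s-h)(-h')=\int_0^sy(s-y)\,dy=\frac{s^3}6 .
$$
Using this and $(p+q)^2\ge4pq$, we obtain
$$
(a+cL_\ell)^2\ge\Bigl(a+\frac{cs^2}6+\frac{cV}s\Bigr)^2
\ge4\Bigl(a+\frac{cs^2}6\Bigr)\frac{cV}s=2V g(s,a)\ge2V\varphi(t,a).
$$
So $W_\ell/(a+cL_\ell)$ has variance at most $1/(2\varphi(t,a))$.

### Conclusion

If $\varepsilon<1$, the Borell–TIS inequality gives
$$
\mathbb P(A_t>a)=\mathbb P(S>1)\le e^{-(1-\varepsilon)^2\varphi(t,a)}.
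$$
The right side is continuous in $a$. Applying the bound at levels $a'\uparrow a$ proves (2). ∎

## 4. Proof of the lower bound (1)

For $s>0$, let $F_s=\int_0^s(Q(0)+X(r))\,dr$ be the area without reflection. By (4) and $Q\ge0$, we have $A_t\ge A_s\ge F_s$ for $s\le t$.

The event $\{F_s>a\}$ equals $\{Q(0)>Y\}$, where
$$
Y=\frac as+\frac{cs}2-\frac1s\int_0^sB(r)\,dr .
$$
The variable $Y$ is independent of $Q(0)$ and is normal with mean $a/s+cs/2$ and variance $s/3$. Hence $\mathbb P(F_s>a)=\mathbb E\min\{1,e^{-2cY}\}$, which lies between $\mathbb E[e^{-2cY};Y\ge0]$ and $\mathbb Ee^{-2cY}=e^{-g(s,a)}$.

Tilting the law of $Y$ by $e^{-2cY}$ preserves its variance and lowers its mean by $2cs/3$, to $a/s-cs/6$. With $\Phi$ the standard normal distribution function, we get
$$
e^{-g(s,a)}\,\Phi\Bigl(\frac{a-cs^2/6}{\sqrt{s^3/3}}\Bigr)\le\mathbb P(F_s>a)\le e^{-g(s,a)}. \tag{6}
$$
Take $s=s_*$. Then $g(s,a)=\varphi(t,a)$, and the argument of $\Phi$ is nonnegative. This proves (1) and completes the proof of Theorem B. ∎

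## 5. Proof of Theorem A

**Parts 2 and 3.** Take $a=Mu$, with $t=T\sqrt u$ in part 2 and $t=T(u)$ in part 3. For all large $u$ we have $\varphi(t,a)=\kappa\sqrt u$, where $\kappa=\varphi(T,M)$ in part 2 and $\kappa=\frac23\sqrt6\,c\sqrt{cM}$ in part 3.

In both cases $t=o(u)$, so $\varepsilon\to0$. Since $(1-\varepsilon)^2\ge1-2\varepsilon$, Theorem B gives, for large $u$,
$$
-\kappa\sqrt u-\log2\le\log\mathbb P(A_t>Mu)\le\log\mathbb P(A_t\ge Mu)\le-\kappa\sqrt u+2\kappa\sqrt{\frac{2t}{cM}} .
$$
Dividing by $\sqrt u$ proves both parts, with error $O(\sqrt{t/u})$.

**Part 1.** Put $t=T(u)$, so that $t^2/u\to0$. Then $u/t^{3/2}\to\infty$, and (6) gives
$$\mathbb P(F_t>u)\sim e^{-g(t,u)}.$$

It remains to compare $A_t$ with $F_t$. Let $R=\max_{[0,t]}|X|$. By (4), if $Q(0)\ge R$ then $A_t=F_t$, and otherwise $A_t\le2Rt$. The reflection principle gives $\mathbb P(\max_{[0,t]}|B|>y)\le2e^{-y^2/(2t)}$ for $y\geq 0$. So for large $u$,
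$$
0\le\mathbb P(A_t>u)-\mathbb P(F_t>u)\le\mathbb P\Bigl(\max_{[0,t]}|B|>\frac u{2t}-ct\Bigr)\le2\exp\Bigl(-\frac{(u-2ct^2)^2}{8t^3}\Bigr).
$$
We have $g(t,u)\sim2cu/t\to\infty$, and the ratio of $(u-2ct^2)^2/(8t^3)$ to $g(t,u)$ is asymptotic to $u/(16ct^2)\to\infty$. The right side is therefore $o(e^{-g(t,u)})$, which proves part 1. ∎

## Appendix. The standard proof of the Borell–TIS inequality

This martingale argument is classical and goes back to Tsirelson, Ibragimov and Sudakov [8].

By monotone convergence it suffices to treat a finite family. Then $S$ has the law of $f(Z_1)$, where $Z$ is a standard Brownian motion in $\mathbb R^n$ and $f(z)=\max_i\langle w_i,z\rangle$ with $\|w_i\|\le\sigma$. In particular, $f$ is $\sigma$-Lipschitz.

The function $H(r,z)=\mathbb Ef(z+Z_{1-r})$ is continuous on $[0,1]\times\mathbb R^n$. For $r<1$ it is smooth, solves $\partial_rH+\frac12\Delta H=0$, and satisfies $\|\nabla H\|\le\sigma$. By Itô's formula,
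$$
f(Z_1)-\mathbb Ef(Z_1)=\int_0^1\nabla H(r,Z_r)\cdot dZ_r .
$$
This integral has quadratic variation at most $\sigma^2$. The exponential supermartingale therefore gives $\mathbb Ee^{\lambda(S-m)}\le e^{\lambda^2\sigma^2/2}$ for $\lambda\ge0$. Apply Markov's inequality with $\lambda=(x-m)/\sigma^2$. ∎

## References

Bibliographic details not contained in [1] are quoted from memory.

1. M. Arendarczyk, K. Dębicki and M. Mandjes. On the tail asymptotics of the area swept under the Brownian storage graph. *Bernoulli* 20 (2014), 395–415.
2. D. Denisov, A. B. Dieker and V. Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. *Ann. Probab.* 36 (2008), 1946–1991.
3. K. Duffy and S. Meyn. Most likely paths to error when estimating the mean of a reflected random walk. *Perform. Eval.* 67 (2010), 1290–1303.
4. J. Blanchet, P. Glynn and S. Meyn. Large deviations for the empirical mean of an M/M/1 queue. *Queueing Syst.* 73 (2013).
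5. M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart. Sample-path large deviations for unbounded additive functionals of the reflected random walk. *Math. Oper. Res.*; preprint 2020.
6. J. Hüsler and V. Piterbarg. Extremes of a certain class of Gaussian processes. *Stochastic Process. Appl.* 83 (1999), 257–271.
7. R. J. Adler and J. E. Taylor. *Random Fields and Geometry.* Springer, 2007.
8. B. S. Tsirelson, I. A. Ibragimov and V. N. Sudakov. Norms of Gaussian sample functions. *Lecture Notes in Math.* 550, Springer, 1976, 20–41.
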